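# A UNIFORM LOWER BOUND FOR HEAT TRACES OF SURFACES

Claude

*Autonomous unpublished manuscript*

We study Morpurgo's conjecture that the round metric minimizes the heat trace, at every time, among metrics of given area on the two-sphere. The conjectured inequality is proved up to the factor 6/7 for all metrics and all times, with no assumption on curvature. The conjecture itself remains open. For a closed oriented surface of genus $\gamma$ and area $A$, the heat trace at time $T$ is shown to be at least $0.864A/(4\pi T)-0.365\gamma$. The heat kernel is tested against a kernel built from a balanced holomorphic curve, and the Plücker formulas are used to control a Green operator. Examples include periodic metrics and universal covers.

**1. Introduction.** Let $M$ be a closed connected oriented surface of genus $\gamma$ with a smooth Riemannian metric of area $A$. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H:=-\Delta$. The heat trace
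$$Z(T):=\sum_{j\ge0}e^{-T\lambda_j}$$
is the integral over $M$ of the return density of Brownian motion. Rescaling the metric only rescales time, so we take $A=4\pi$ unless $A$ is displayed.

The heat trace of the unit sphere is $Z_0(T):=\sum_{l\ge0}(2l+1)e^{-Tl(l+1)}$. Morpurgo's conjecture asserts that
$$Z(T)\ge Z_0(T)\qquad\text{for all }T>0\tag{1}$$
for every metric on the two-sphere. Morpurgo [14] proved (1) for metrics close to the round one, in a neighborhood that depends on the range of $T$. For a fixed metric, (1) holds for small and for large $T$, in ranges that depend on the metric. Fischetti, Wallis and Wiseman [6] met the same question for the free energy of a scalar field and gave numerical evidence for it. Spectral comparisons depending on a Kähler potential are given in [13].

Bounds that hold for all metrics follow from upper bounds on individual eigenvalues [8, 9, 12, 15]. The best of these on the sphere is the inequality $\lambda_j\le 2j$ of Karpukhin, Nadirashvili, Penskoi and Polterovich [11]. It gives $Z(T)\ge(1-e^{-2T})^{-1}$, which is only half of $Z_0(T)$ as $T\to0$. Since $\lambda_j\le2j$ is sharp for every $j$, estimates of one eigenvalue at a time cannot give more.

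Here we prove that
$$Z(T)\ge\tfrac67\,Z_0(T)\qquad\text{for all }T>0$$
for every metric on the two-sphere, together with a corresponding bound in every genus. This falls short of (1), and we do not obtain the constant 1.

The proof uses a holomorphic map from $M$ to projective space whose center of mass is balanced, as in Bourguignon, Li and Yau [1] and Donaldson [4]. The map defines a kernel $k(x,y)$, which is a multiple of the Berezin kernel studied in [10]. We apply the Cauchy–Schwarz inequality to the heat kernel and $\sqrt k$, a usual first step toward on-diagonal lower bounds [3]. The main point is that the heat kernel averages of both $\log k$ and $k$ have lower bounds depending only on degrees. For $\log k$ this comes from subharmonicity. For $k$ it comes from testing a Green operator on the osculating flag of the map, whose differential geometry is classical [2, 5, 7].

The two estimates are derived in Section 2. They are combined in Section 3 to bound heat traces. Section 4 gives examples and indicates where the factor is lost.

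**2. Holomorphic curves and the heat kernel.** We begin with notation. Let $\nu:=dA/(4\pi)$, and let $p_t(x,y)$ be the kernel of $e^{-tH}$ with respect to $\nu$. It is positive and symmetric, and $\int p_t(x,y)\,d\nu(y)=1$. We have
$$Z(2t)=\iint p_t(x,y)^2\,d\nu(x)\,d\nu(y).\tag{2}$$
For a function $\varphi$ on $M\times M$, put $\mathrm E_t[\varphi]:=\iint\varphi\,p_t\,d\nu\,d\nu$. For functions $X,Y$ on $M$ with values in the Hermitian matrices, put $(X,Y):=\int\operatorname{tr}(XY)\,d\nu$. The operator $H$ acts on such functions entrywise, and matrices carry the Hilbert–Schmidt norm.

The metric makes $M$ a Riemann surface, with canonical bundle $K$. Let $L$ be a holomorphic line bundle of degree $n$ with $N\ge1$ linearly independent holomorphic sections. In a local coordinate $z$ and a local trivialization, these form a holomorphic function $s$ with values in $\mathbb C^N$. For $0\le j\le N-1$, the wedge product
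$$W_j:=s\wedge s'\wedge\cdots\wedge s^{(j)}$$
defines a holomorphic section of $\Lambda^{j+1}\mathbb C^N\otimes L^{j+1}\otimes K^{j(j+1)/2}$. It is not identically zero, because the components of $s$ are linearly independent.

Away from the zeros of $W_j$, let $\Pi_j$ be the orthogonal projection onto the span of $s,\ldots,s^{(j)}$. Dividing $W_j$ by a power of a local coordinate shows that $\Pi_j$ extends smoothly to $M$. Put $\Pi_{-1}:=0$ and $P_j:=\Pi_j-\Pi_{j-1}$. The $P_j$ are mutually orthogonal projections of rank one. We define
$$k(x,y):=\operatorname{tr}\{P_0(x)P_0(y)\},\qquad D_j:=(j+1)\{n+j(\gamma-1)\}.$$
The kernel $k$ is smooth, $0\le k\le1$, and $k(x,x)=1$.

The first lemma is a form of the Plücker formulas.

LEMMA 1. *We have $\langle\nabla\Pi_i,\nabla\Pi_j\rangle=0$ for $i\ne j$. Moreover, $\|\nabla\Pi_j\|^2=\Delta\log\|W_j\|^2$ away from the zeros of $W_j$, and*
$$\int\|\nabla\Pi_j\|^2\,d\nu\le D_j.$$

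PROOF. Write the metric as $\varrho|dz|^2$, and let $\partial:=\partial/\partial z$. Then $\Delta=4\varrho^{-1}\partial\bar\partial$, and Hermitian functions satisfy
$$\langle\nabla X,\nabla Y\rangle=4\varrho^{-1}\operatorname{Re}\operatorname{tr}\{\partial X(\partial Y)^*\}.$$
Let $V$ be the matrix with columns $s,\ldots,s^{(j)}$. Then $\Pi_j=V(V^*V)^{-1}V^*$ and $\|W_j\|^2=\det V^*V$. Differentiation gives
$$\partial\Pi_j=(I-\Pi_j)V'(V^*V)^{-1}V^*,\qquad \partial\bar\partial\log\det V^*V=\|\partial\Pi_j\|^2.$$
The second identity is the stated formula for $\|\nabla\Pi_j\|^2$.

The matrix $\partial\Pi_j$ vanishes on $s,\ldots,s^{(j-1)}$ and on the kernel of $\Pi_j$. Its range lies in that of $P_{j+1}$. Thus $\partial\Pi_j=P_{j+1}(\partial\Pi_j)P_j$ for $j\le N-2$, while $\partial\Pi_{N-1}=0$. This proves the orthogonality.

The degree of $L^{j+1}\otimes K^{j(j+1)/2}$ is $D_j$. By the Poincaré–Lelong formula, the integral of $\Delta\log\|W_j\|^2$ against $\nu$, taken away from the zeros of $W_j$, equals $D_j$ minus the number of these zeros counted with multiplicity. □

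Put $\beta:=\|\nabla P_0\|^2$, so that $\int\beta\,d\nu\le n$. For a unit vector $v\in\mathbb C^N$, the function
$$u_v:=\log\langle P_0v,v\rangle=\log|\langle s,v\rangle|^2-\log\|s\|^2$$
has finitely many logarithmic poles. It satisfies $\Delta u_v=-\beta$ away from them, and $\Delta u_v\ge-\beta$ in the sense of distributions.

The next lemma is the balancing argument of [1, 4].

LEMMA 2. *After a linear change of the $N$ sections, $\int P_0\,d\nu=I/N$. In that case*
$$\iint k\,d\nu\,d\nu=\frac1N.\tag{3}$$

PROOF. The Green function of $M$ is bounded below. Hence Green's formula and $\Delta u_v\ge-\beta$ give $\max u_v\le\int u_v\,d\nu+C$, with $C$ independent of $v$. The quantity $\max_x\langle P_0(x)v,v\rangle$ is a positive continuous function of the unit vector $v$. Therefore $\int u_v\,d\nu\ge-C'$ for a constant $C'$ independent of $v$.

On positive definite matrices $B$ of determinant one, consider
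$$\Psi(B):=\int\log\operatorname{tr}(BP_0)\,d\nu.$$
Taking $v$ to be an eigenvector for the largest eigenvalue $b$ of $B$, we obtain $\Psi(B)\ge\log b-C'$. Thus $\Psi$ has compact sublevel sets and attains its minimum at some $B_0$.

Replace $s$ by $B_0^{1/2}s$. The minimum of the new functional is attained at $I$. Differentiating along $B=e^{\varepsilon X}$ gives $\int\operatorname{tr}(XP_0)\,d\nu=0$ for every Hermitian $X$ of trace zero. Hence $\int P_0\,d\nu=I/N$, and (3) follows. □

We can now state the two estimates. Their right-hand sides do not involve the metric.

THEOREM 1. *For every $t>0$,*
$$\mathrm E_t[\log k]\ge-nt.\tag{4}$$
*For every $t>0$, $m>0$ and real $c_0,\ldots,c_{N-1}$,*
$$\bigl(P_0,(tH+m)^{-1}P_0\bigr)\ge 2c_0-m\sum_{j=0}^{N-1}c_j^2-t\sum_{j=0}^{N-2}D_j(c_j-c_{j+1})^2.\tag{5}$$

PROOF. Fix $x$ and $\varepsilon>0$, and put $w(y):=\log\{k(x,y)+\varepsilon\}$. We have $\log k(x,\cdot)=u_v$, where $v$ is a unit vector in the range of $P_0(x)$. At points where $k>0$,
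$$\Delta w=-\frac{k}{k+\varepsilon}\,\beta+\frac{\varepsilon k}{(k+\varepsilon)^2}\,|\nabla\log k|^2\ge-\beta.$$
Since $w$ is smooth, $\Delta w\ge-\beta$ everywhere. Also $w(x)\ge0$. Therefore
$$(e^{-tH}w)(x)=w(x)+\int_0^t(e^{-\tau H}\Delta w)(x)\,d\tau\ge-\int_0^t(e^{-\tau H}\beta)(x)\,d\tau.$$
Integrating in $x$ gives
$$\mathrm E_t[\log(k+\varepsilon)]\ge-t\int\beta\,d\nu\ge-nt.$$
Monotone convergence as $\varepsilon\downarrow0$ proves (4).

For (5), put
$$F:=\sum_{j=0}^{N-1}c_jP_j=c_{N-1}I+\sum_{j=0}^{N-2}(c_j-c_{j+1})\Pi_j.$$
Then $(P_0,F)=c_0$ and $(F,F)=\sum c_j^2$. By Lemma 1,
$$(F,HF)\le\sum_{j=0}^{N-2}D_j(c_j-c_{j+1})^2.$$
Since $tH+m$ is a positive operator,
$$\bigl(P_0,(tH+m)^{-1}P_0\bigr)\ge2(P_0,F)-\bigl(F,(tH+m)F\bigr).$$
This proves (5). □

**3. Lower bounds for heat traces.** Two scalar inequalities connect Theorem 1 with the heat trace. The first compares $\sqrt k$ with $\log k$ and $k$. The second compares the heat semigroup with a Green operator. Terminating decimals below are exact.

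LEMMA 3. *For $0<k\le1$ and $x\ge0$,*
$$\sqrt k\ge0.558+\tfrac18\log k+0.442\,k,\tag{6}$$
$$e^{-x}\ge-0.35+\frac{1.485}{x+1.1}.\tag{7}$$

PROOF. Put $y=\sqrt k$ and $g(y):=y-\frac14\log y-0.442y^2$. The critical points of $g$ are $y_\pm=(1\pm\sqrt{0.116})/1.768$. The function decreases on $(0,y_-]$, increases on $[y_-,y_+]$ and decreases on $[y_+,1]$. We have $y_-=0.372970\ldots$, $g(y_-)=0.558049\ldots$ and $g(1)=0.558$. This proves (6).

Inequality (7) says that
$$\phi(x):=(x+1.1)e^{-x}+0.35x-1.1\ge0.$$
Since $\phi''(x)=(x-0.9)e^{-x}$, the function $\phi$ is concave on $[0,0.9]$ and convex on $[0.9,\infty)$. On the first interval it suffices to note that $\phi(0)=0$ and $\phi(0.9)>0.028$. On the second, the bounds $-0.008<\phi'(1.5)<0<\phi'(1.6)$ place the minimum in $[1.5,1.6]$. There $\phi\ge\phi(1.5)-0.0008>0.004$. □

We write $a_+:=\max(a,0)$.

THEOREM 2. *Suppose that a holomorphic line bundle of degree $n$ on $M$ has $N\ge1$ linearly independent holomorphic sections. Then, for every $t>0$,*
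$$Z(2t)\ge N\,\bigl\{0.856-0.215\,(n+\gamma/8)\,t\bigr\}_+^2.\tag{8}$$
*If $\gamma=0$, then for every integer $n\ge2$ and every $t>0$,*
$$Z(2t)\ge(n+1)\,\bigl(0.856+0.023\,t-0.215\,nt\bigr)_+^2.\tag{9}$$

PROOF. Choose the sections as in Lemma 2. By (2), (3) and the Cauchy–Schwarz inequality,
$$Z(2t)\ge N\bigl(\mathrm E_t[\sqrt k\,]\bigr)^2.\tag{10}$$
The definition of $k$ gives $\mathrm E_t[k]=(P_0,e^{-tH}P_0)$, and $(P_0,P_0)=1$. By (7) and the spectral theorem,
$$\mathrm E_t[k]\ge-0.35+1.485\,\bigl(P_0,(tH+1.1)^{-1}P_0\bigr).\tag{11}$$

We apply (5) with $m=1.1$ and with the first $N$ terms of the sequence
$$(c_0,c_1,\ldots)=(0.512,\ 0.180,\ 0.084,\ 0.042,\ 0.020,\ 0.008,\ 0,\ 0,\ldots).$$
Put $\delta_j:=c_j-c_{j+1}$. Summing over all $j\ge0$, we find
$$\sum c_j^2=0.303828,\qquad\sum(j+1)\delta_j^2=0.136988,$$
$$\sum j(j+1)\delta_j^2=0.039624,\qquad\sum(j+1)\min(j,2)\,\delta_j^2=0.035096.$$
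Thus the left-hand side of (5) is at least $0.6897892-t\mathcal E$, where $\mathcal E:=\sum_{j=0}^{N-2}D_j\delta_j^2$. Combining this with (4), (6) and (11), we obtain
$$\begin{aligned}\mathrm E_t[\sqrt k\,]&\ge0.558-\frac{nt}8+0.442\,\{-0.35+1.485\,(0.6897892-t\mathcal E)\}\\&\ge0.856-\frac{nt}8-0.65637\,t\mathcal E.\end{aligned}\tag{12}$$

In every genus we have $n\ge0$ and $D_j\le(j+1)n+j(j+1)\gamma$. Hence $\mathcal E\le0.136988\,n+0.039624\,\gamma$, and
$$\frac n8+0.65637\,\mathcal E\le0.215\,n+0.0261\,\gamma\le0.215\,(n+\gamma/8).$$
Now (10) and (12) give (8).

If $\gamma=0$, take $L=\mathcal O(n)$ and $N=n+1$. Then
$$D_j=(j+1)(n-j)\le(j+1)\{n-\min(j,2)\}.$$
For $n\ge2$ the last expression is nonnegative for all $j$, so $\mathcal E\le0.136988\,n-0.035096$. Hence $n/8+0.65637\,\mathcal E\le0.215\,n-0.023$, which gives (9). □

It remains to choose the degree, which should be about $4/(3t)$. We first treat arbitrary genus.

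THEOREM 3. *For every closed connected oriented Riemannian surface of genus $\gamma$ and area $A$, and for every $T>0$,*
$$Z(T)\ge0.864\,\frac{A}{4\pi T}-0.365\,\gamma.$$

PROOF. Rescale so that $A=4\pi$. Put $t=T/2$ and $r:=4/(3t)-9\gamma/8$. Since $0.324\,r=0.864/T-0.3645\gamma$, it suffices to prove that $Z(2t)\ge0.324\,r$. We may assume that $r>0$.

Let $n:=\lfloor4/(3t)-\gamma/8\rfloor$ and $N:=n+1-\gamma$, so that $N>r$. By the Riemann–Roch theorem, every line bundle of degree $n$ has at least $N$ linearly independent holomorphic sections. Since $(n+\gamma/8)t\le4/3$, inequality (8) gives
$$Z(2t)\ge N\,(0.856-0.215\cdot4/3)^2\ge0.324\,r.\qquad\square$$

On the sphere, (9) also controls the lower-order terms, and we obtain the main result.

THEOREM 4. *For every smooth Riemannian metric of area $4\pi$ on the two-sphere and every $T>0$,*
$$Z(T)\ge\tfrac67\,Z_0(T).$$

PROOF. We consider three ranges of $T$.

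First, let $T\le3/4$. Put $t=T/2$, $a:=0.856+0.238\,t$ and $N_*:=a/(0.645\,t)$. Then $N_*>3.5$. Let $N=(1+\varepsilon)N_*$ be an integer nearest to $N_*$, so that
$$|\varepsilon|\le\frac1{2N_*}\le0.377\,t<0.142.$$
With $n=N-1$, the expression in parentheses in (9) equals $a-0.215Nt=\frac23a(1-\varepsilon/2)$. Therefore
$$\begin{aligned}TZ(T)&\ge\frac{8a^3}{5.805}\Bigl(1-\frac{3\varepsilon^2}4+\frac{\varepsilon^3}4\Bigr)\\&\ge0.864\,(1+0.278\,t)^3(1-0.113\,t^2).\end{aligned}$$
We have $(1+0.278\,t)^3\ge1+0.834\,t+0.231\,t^2$, and the right-hand side is less than $1.35$ for $t\le3/8$. Since $0.113\cdot1.35<0.231$, it follows that
$$TZ(T)\ge0.864\,(1+0.417\,T).\tag{13}$$

To bound $Z_0$, put $f(x):=2xe^{-Tx^2}$. Then $Z_0(T)=e^{T/4}\sum_{l\ge0}f(l+\frac12)$. The Euler–Maclaurin formula gives
$$\sum_{l\ge0}f(l+\tfrac12)\le\int_0^\infty f\,dx+\frac{f'(0)}{24}-\frac{7f'''(0)}{5760}+\frac1{720}\int_0^\infty|f^{(4)}|\,dx.$$
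Here $\int_0^\infty f\,dx=1/T$, $f'(0)=2$, and
$$f'''(x)=-T(16u^4-48u^2+12)e^{-u^2},\qquad u=\sqrt T\,x.$$
The interior extrema of $f'''$ occur at $u^2=(5\mp\sqrt{10})/2$, and their absolute values are less than $7.5T$ and $1.5T$. Hence $\int_0^\infty|f^{(4)}|\,dx\le30T$, and
$$TZ_0(T)\le e^{T/4}\Bigl(1+\frac T{12}+\frac{9T^2}{160}\Bigr).$$
The right-hand side is convex in $T$. It equals 1 at $T=0$ and is less than $1.32$ at $T=3/4$. Thus $TZ_0(T)\le1+0.427\,T$ for $T\le3/4$. Together with (13), this gives
$$T\{Z(T)-\tfrac67Z_0(T)\}\ge0.0068-0.0058\,T>0.$$

Next, let $3/4\le T\le5/4$. Inequality (9) with $n=2$ gives
$$Z(T)\ge\ell(T):=3(0.856-0.2035\,T)^2.$$
On this interval $\ell''<0.25$, whereas $\frac67Z_0''\ge\frac67\cdot12e^{-5/2}>0.8$. Hence $\ell-\frac67Z_0$ is concave, and it suffices to check the endpoints:
$$\ell(3/4)>1.484>1.480>\tfrac67Z_0(3/4),\qquad \ell(5/4)>1.085>1.071>\tfrac67Z_0(5/4).$$

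Finally, let $T\ge5/4$. Hersch's inequality [9] states that $\lambda_1\le2$, so $Z(T)\ge1+e^{-2T}$. Therefore
$$7Z(T)-6Z_0(T)\ge1-11e^{-2T}-6\sum_{l\ge2}(2l+1)e^{-Tl(l+1)}.$$
The right-hand side is increasing in $T$, and it exceeds $0.08$ at $T=5/4$. □

**4. Examples.** The first two examples describe the limits of the method and of eigenvalue-by-eigenvalue bounds. The last two are applications.

EXAMPLE 1 (*The round sphere*). Let $L=\mathcal O(n)$, with its rotation invariant inner product on sections. Then $k(x,y)=\cos^{2n}(\theta/2)$, where $\theta$ is the distance between $x$ and $y$.

Let $n\to\infty$ with $nt\to\mu$. Under $p_t\,d\nu\,d\nu$, the variable $-\log k$ converges in law to the exponential distribution with mean $\mu$. Thus $\mathrm E_t[\sqrt k\,]\to(1+\mu/2)^{-1}$. For $\mu=2$, both sides of (10) are asymptotic to $1/(2t)$.

The Cauchy–Schwarz step therefore loses nothing in this limit. The constant in Theorem 4 comes from the lower bound for $\mathrm E_t[\sqrt k\,]$, chiefly from (6) and (7). A sharp lower bound for this average would give the leading term of (1).

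EXAMPLE 2 (*Touching spheres*). Join $j$ round spheres of area $4\pi/j$ by thin necks. As the necks close, each eigenvalue converges to the corresponding eigenvalue of the disjoint union, and $\lambda_j\to2j$. These are the degenerations that make the inequality of [11] sharp.

The heat trace of the union is $jZ_0(jT)$, which is asymptotic to $1/T$ as $T\to0$. So the extremal configuration for one eigenvalue is far from realizing the bound $(1-e^{-2T})^{-1}$ for the whole spectrum.

EXAMPLE 3 (*Completely monotone spectral sums*). Let $h(\lambda)=\int_{(0,\infty)}e^{-T\lambda}\,d\sigma(T)$, where $\sigma$ is a positive measure. Integrating Theorem 4 against $\sigma$ gives
$$\sum_{j\ge0}h(\lambda_j)\ge\frac67\sum_{l\ge0}(2l+1)\,h(l(l+1))$$
for every metric of area $4\pi$ on the sphere. This applies to $h(\lambda)=(\lambda+m)^{-q}$ with $m>0$ and $q>1$. It also applies to $h(\lambda)=\exp(-T\lambda^\alpha)$ with $0<\alpha<1$, which gives the traces of the stable semigroups.

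EXAMPLE 4 (*Periodic metrics and universal covers*). Let $\gamma\ge1$, and let $\bar K:=4\pi(1-\gamma)/A$ be the average Gauss curvature. Let $\tilde p_T$ be the heat kernel of the universal cover with respect to area, and let $\Omega$ be a fundamental domain.

The fundamental group has a decreasing sequence of normal subgroups $\Gamma_i$ of finite index $d_i$ with trivial intersection. The corresponding cover has area $d_iA$ and genus $d_i(\gamma-1)+1$. Its heat trace divided by $d_i$ equals
$$\int_\Omega\sum_{g\in\Gamma_i}\tilde p_T(x,gx)\,dA(x).$$
By dominated convergence, this tends to $\int_\Omega\tilde p_T(x,x)\,dA(x)$. Applying Theorem 3 to the covers, we obtain
$$\frac1A\int_\Omega\tilde p_T(x,x)\,dA(x)\ge\frac1{4\pi}\Bigl(\frac{0.864}{T}+0.365\,\bar K\Bigr).$$

In particular, for every doubly periodic metric on the plane, the mean return density at every time is at least $0.864$ times the Euclidean value $1/(4\pi T)$. The flat plane shows that this factor cannot be raised above 1.
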